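# Optimal Algorithms for Medial Axes and Constrained Delaunay Triangulations of Polygons with Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the medial axis and the constrained Delaunay triangulation of a polygon with $n$ vertices and $h$ holes in $O(n+h\log h)$ expected time, which is optimal. The holes may have any shape. Linear-time algorithms for polygons without holes have been known since the 1990s, but to our knowledge no algorithm for either structure was optimal in both $n$ and $h$. We adapt the method by which Eppstein, Goodrich, and Strash zero in on the few crossings of a geometric graph. The role of the crossings is played by the $O(h)$ points of the medial axis that are nearest to three different boundary polygons. Between these points we follow the axis speculatively and certify long arcs by examining only their ends. The triangulation is then obtained from the medial axis by a deterministic reduction.

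## 1 Introduction

A *polygon with holes* is a closed region $P$ of the plane bounded by disjoint simple polygons $K_0,K_1,\dots,K_h$, where $K_0$ is the outer boundary and the others bound the holes. We write $n$ for the total number of vertices. Such regions model machined parts, letter shapes, lakes with islands, and floor plans. In these examples the boundaries are often finely detailed, so that $h$ is much smaller than $n$. We therefore want algorithms that pay a logarithmic cost for each hole but only a constant cost for each vertex.

We study two problems.

- The *medial axis* problem: compute the set of points of $P$ that have more than one nearest point on $\partial P$. Equivalently, compute the Voronoi diagram of the vertices and edges of $P$ inside $P$.
- The *constrained Delaunay triangulation* (CDT) problem: compute the triangulation of $P$ in which the two angles opposite each diagonal sum to at most $\pi$.

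Both require $\Omega(n+h\log h)$ time, since either structure sorts $h$ tiny holes placed along a line (see also [3]).

We work on a real RAM that can solve equations of constant degree. We assume generic coordinates, which can be simulated by symbolic perturbation. In particular, no two edges are parallel, and no circle has four contacts with $\partial P$, where a contact is a vertex on the circle or a point of tangency with an edge.

### 1.1 Previous Related Work

The Voronoi diagram of $n$ noncrossing segments can be built in $O(n\log n)$ time [15, 18, 28], as can the CDT [8]. Srinivasan and Nackman [27] treat polygons with holes specifically, in $O(n\log n+nh)$ time.

Much more is known when $h=0$. Aggarwal *et al.* [1] handle convex polygons in linear time, and Devillers [13] finds the medial axis of a simple polygon in $O(n\log^* n)$ expected time. Klein and Lingas [19, 20] give randomized linear-time algorithms for simple polygons. Deterministic ones are due to Chin, Snoeyink, and Wang [9] for the medial axis and to Chin and Wang [10] for the CDT.

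With holes, merging the diagrams of the boundary polygons in pairs by Kirkpatrick's method [18] gives the medial axis in $O(n\log h)$ time. Devillers's technique can also be extended to holes, but it keeps its $n\log^* n$ term. For convex sites, McAllister, Kirkpatrick, and Snoeyink [23] compute a compact substitute for the Voronoi diagram in $O(h\log n)$ time.

Even for an arbitrary triangulation, the optimal bound is recent. Following Chazelle's algorithm for simple polygons [7], the best bounds were $O(n\log^* n+h\log h)$ expected time [11, 26] and $O(n+h\log^{1+\epsilon}h)$ deterministic time [5], until Chan [6] obtained deterministic $O(n+h\log h)$ time in 2026. We do not use his algorithm.

Our starting point is the work of Eppstein, Goodrich, and Strash [14], who planarize a connected geometric graph with few crossings in linear expected time. They run only a constant number of rounds of an $O(n\log^* n)$ sampling algorithm, which leaves very small subproblems. A linear-time test clears the subproblems that have no crossing, and a slower algorithm is spent only on the rest.

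### 1.2 Our Results

We give Las Vegas algorithms for both problems with expected running time $O(n+h\log h)$. This is linear whenever $h=O(n/\log n)$.

For the medial axis we follow the plan of [14]. Two rounds of sampling reduce almost every local question about $P$ to one about $O((\log\log n)^2)$ vertices and edges. We cannot afford such a question at every vertex of the axis. However, the part of the axis that separates different boundary polygons branches only $O(h)$ times, and between branchings it can be traced using the diagrams of two simple polygons. In Section 4 we give a test that certifies that a traced arc has missed no branching. It replaces the simplicity test of [14], and it removes the need for their separators.

For the CDT, it is enough to find $h$ of its edges that connect the boundary polygons. In Section 6 we extract them from the medial axis.

## 2 Medial Axes and Their Cores

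Let $X$ be a finite union of points and segments that meet only at endpoints. Its *sites* are its vertices and open edges. For a point $z$, let $D_X(z)$ be the largest closed disk centered at $z$ whose interior misses $X$. The points of $X$ in this disk are the *feet* of $z$, and a segment from $z$ to a foot is a *spoke*. The medial axis of $X$ is the closure of the set of points with at least two feet. We write $M$ for the part of the medial axis of $\partial P$ that lies in $P$. We use the following standard facts [4, 22, 28].

- **(F1)** If $m\ne z$ lies on a spoke $zp$, the disk centered at $m$ and passing through $p$ lies in $D_X(z)$ and meets its boundary only at $p$. Hence the interior of a spoke misses the medial axis, and spokes from distinct points of the axis can meet only at a common foot.
- **(F2)** The medial axis is a plane graph of linear size. Each edge is a piece of a line or parabola, with feet on two fixed sites. A point with $k\ge2$ feet has $k$ branches, one between each two consecutive spokes. For us, $k\le3$.
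- **(F3)** $M$ is connected and has $h$ independent cycles.

As in [18], we draw the spokes of all vertices of the axis. Together with the axis, they cut the complement of $X$ into *sectors* of constant complexity, which we regard as closed sets. Away from $X$, sectors meet along whole sides or at corners of constant degree. A line or parabola that avoids $X$ can therefore be followed through the sectors in constant time per transition.

We need the sector decomposition $V_i$ of each single polygon $K_i$, on the side that faces $P$. It suffices to know it inside a large triangle enclosing $P$, which we call the *frame*. The medial axis inside a simple polygon can be found in linear time [9], which gives $V_0$.

For a hole, compute the convex hull in linear time. The exterior of the hole splits into a wedge at each hull vertex and a perpendicular half-strip on each hull edge $ab$, together with the pocket behind $ab$ if there is one. The feet of a point in such a pocket or half-strip lie on the pocket's chain. Attach to the pocket a very large rectangle whose base lies on the line $ab$, and apply [9] to the resulting simple polygon. Within the frame, this changes no foot of a point in the pocket or half-strip. Thus all the $V_i$ take $O(n)$ time in total. From now on we assume $h\ge1$.

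The *core* $\Gamma$ is the set of points of $M$ with feet on at least two of the polygons $K_i$. A *junction* is a point with feet on three of them. By (F2), junctions have degree three in $\Gamma$ and all other points have degree two.

To find starting points on $\Gamma$ we use a device of Aichholzer *et al.* [2]. Let $t_i$ be the top vertex of $K_i$. For $i\ge1$, grow a disk whose lowest point is $t_i$ until it touches $\partial P$ again. We call its center an *anchor*, and the union of its two spokes an *anchor chord*.

**Lemma 1.** *The anchor chords join the polygons in a tree. Every component of $\Gamma$ contains an anchor, and there are at most $2h$ junctions.*

**Proof.** The chord from $t_i$ ends above $t_i$, hence on a polygon with a higher top vertex. This proves the first claim.

Every component of $\Gamma$ contains a cycle $Z$, since $\Gamma$ has no leaves. The two spokes at an interior point of an edge of $Z$ leave on opposite sides and never meet $Z$ again, so $Z$ encloses a hole. Take the enclosed hole with the highest top. Its anchor chord ends outside $Z$, and by (F1) it can cross $Z$ only at the anchor.

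Finally, the spokes of the $J$ junctions form a simple planar bipartite graph between the junctions and the polygons. Hence $3J\le2(J+h+1)-4$. ∎

We call the junctions and anchors *nodes*. They cut $\Gamma$ into $O(h)$ arcs, which we call *links*. All interior points of a link have their feet on the same two polygons.

## 3 Sector Decomposition of a Sample

A *sample of rate $p$* is the union $X$ of the boundary of the frame, the vertices $t_0,\dots,t_h$, and a set of closed edges of $P$, each chosen independently with probability $p$. We consider its sectors inside the frame.

The *conflict list* $L(\Delta)$ of a sector $\Delta$ consists of the sites of $P$ and of the frame that meet $D_X(z)$ for some $z\in\Delta$. Let $n_\Delta=|L(\Delta)|$. If more edges of $P$ are added to $X$, every foot of every point of $\Delta$ still lies on a site in $L(\Delta)$. The next bound uses the argument of Clarkson and Shor [12].

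**Lemma 2.** *For a sample of rate $p$,*
$$E\Big(\sum_\Delta e^{p\,n_\Delta/6}\Big)=O(h+pn).$$

**Proof.** Say that an edge of $P$ *kills* $\Delta$ if it meets the interior of $D_X(z)$ for some $z\in\Delta$, and let $k_\Delta$ count these edges. By (F1) we need only consider points $z$ on the medial edge of $\Delta$. If $z$ is interior to that edge, any point on its circle other than its two feet enters the open disk when $z$ moves in one of the two directions. The circles at the two ends have at most three contacts each. Hence $n_\Delta\le3k_\Delta+O(1)$.

A *configuration* is a sector of some sample together with the $d\le12$ sampled edges that contain a foot of an end of its medial edge. Call it *active* in a sample if those $d$ edges are chosen and none of its $k$ killers is. The sector of an active configuration is present, and every sector present belongs to at least one and at most $O(1)$ active configurations. Since $(1-p)e^{p/2}\le1-p/2$, summing over configurations gives
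$$E\Big(\sum_\Delta e^{pk_\Delta/2}\Big)\le\sum p^d(1-p)^ke^{pk/2}\le2^{12}\sum (p/2)^d(1-p/2)^k .$$
The last sum is the expected number of active configurations at rate $p/2$, which is $O(h+pn)$ by (F2). ∎

In particular, $E(\sum n_\Delta^c)=O((h+pn)/p^c)$ for each constant $c$.

Given the sectors, we compute all conflict lists in $O(n+\sum n_\Delta)$ time, using connectivity in place of point location as in [11, 13, 14, 26]. Walk around each $K_i$ from $t_i$. Sampled edges are skipped and the others are followed through the sectors. When an edge starts at a vertex of $X$, we find its first sector by scanning the sectors at that vertex.

This finds, for each site $s$ outside $X$, a sector that meets $s$. The set of points $z$ for which $D_X(z)$ meets $s$ avoids $X$. It is also connected, because $z$ stays in the set as it moves straight toward a point of $s\cap D_X(z)$. A search through neighboring sectors therefore finds all lists containing $s$, in constant time for each. The $O(1)$ sites of $X$ in each list can be read off directly.

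We perform two rounds. Let $b=\lceil\ln\ln n\rceil$, and draw nested samples $X_1\subseteq X_2$ of rates $1/\ln n$ and $1/b$.

1. Build the sectors of $X_1$ with Yap's algorithm [28], which takes $O(m\log m)$ time for $m$ sites. Compute their conflict lists.
2. For each sector $\Delta$ of $X_1$, build the medial axis of the $m_\Delta$ sites of $X_2$ in $L(\Delta)$ and clip it to $\Delta$. Sort the ends of the clipped edges along the sides of $\Delta$, and join the pieces across common sides, dropping duplicates. This gives the medial axis of $X_2$. Form its sectors and compute their conflict lists.

The first round takes $O(n+h\log n)$ expected time. Given $X_1$, we have $E(m_\Delta)\le2n_\Delta/b+O(1)$ and $\ln m_\Delta\le\ln n_\Delta\le b+n_\Delta/\ln n$. So Lemma 2 gives $E(\sum m_\Delta\log m_\Delta)=O(n+h\log n)$, and the second round obeys the same bound.

From now on, *sample sectors* are those of $X_2$. Put $B=24b^2$, and call a sample sector *heavy* if $n_\Delta>B$ and *light* otherwise. A heavy sector satisfies
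$$n_\Delta^2=O\big(b^2e^{n_\Delta/(12b)}\big)=O\big(b^2e^{-2b}e^{n_\Delta/(6b)}\big),$$
and $e^{-2b}\le1/\ln^2n$, so Lemma 2 bounds the sum of these squares.

The anchor of $K_i$ lies in the sample sector of the site $t_i$ that contains the upward direction. We find it by scanning that sector's list. Different holes use different sectors. We have proved:

**Lemma 3.** *The sample sectors, their conflict lists, and the anchor chords can be found in $O(n+h\log n)$ expected time. Moreover,*
$$E\Big(\sum_\Delta n_\Delta\Big)=O(n+hb),\qquad E\Big(\sum_{\Delta\text{ heavy}}n_\Delta^2\Big)=O(n/\log n).$$

## 4 Certificates

Fix two polygons $K_i$ and $K_j$. After adding a point at infinity to the plane, they bound an open annulus that contains the interior of $P$. Their *bisector* $\beta_{ij}$ is the set of finite points of this annulus that are equidistant from them. By (F2), applied to $K_i\cup K_j$, each point of $\beta_{ij}$ has exactly two branches in $\beta_{ij}$.

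The *chord* of $z\in\beta_{ij}$ consists of one spoke to $K_i$ and one to $K_j$, with ties broken by a fixed rule. It crosses $\beta_{ij}$ at $z$ and meets it nowhere else. Call $z$ *clean* if $D_{K_i\cup K_j}(z)$ meets no third polygon. Thus the clean points are exactly the points of $\Gamma$ whose feet lie on $K_i$ and $K_j$ only.

Let $\gamma$ be a simple arc of $\beta_{ij}$ from $x$ to $y$. The chords of $x$ and $y$ cut the annulus into two open pieces. The piece that contains the interior of $\gamma$ is the *window* of $\gamma$. We say the window is *clear* if no anchor spoke that ends on $K_i$ or $K_j$ lies in it or belongs to one of these two chords.

**Lemma 4.** *If $x$ and $y$ are clean and the window of $\gamma$ is clear, then $\gamma$ lies in the interior of a link.*

**Proof.** Let $Q$ be the window. The two chords consist of spokes for $\partial P$, so they meet no third polygon and cross no anchor chord.

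Suppose a third polygon lies in $Q$. Follow the tree of anchor chords from it until $K_i$ or $K_j$ is first reached. This route cannot leave $Q$, so its last spoke contradicts clearness. Hence every third polygon lies outside $Q$.

Now let $z$ be interior to $\gamma$, at distance $\rho$ from $K_i\cup K_j$. Suppose a point $w$ of a third polygon has $|zw|\le\rho$. The segment $zw$ stays in the annulus and leaves $Q$, so it meets one of the two chords. Say it does so at a point $m$ of the spoke $xp$. By (F1), the closed disk centered at $m$ and passing through $p$ lies in the disk of $x$, which does not contain $w$. Therefore
$$|zw|=|zm|+|mw|>|zm|+|mp|\ge|zp|\ge\rho,$$
a contradiction. So all of $\gamma$ is clean. An anchor on $\gamma$ would also contradict clearness, so $\gamma$ contains no node. ∎

Both hypotheses are cheap to test. If $y$ lies in a known sample sector $\Delta$, a scan of $L(\Delta)$ finds its true feet and decides whether it is clean.

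For clearness, we sort the anchor spokes cyclically around each polygon, in $O(h\log h)$ total time. Spokes that share a foot are ordered by angle. If $x$ and $y$ are clean, the anchor spokes at $K_i$ that lie in the window are those between the spokes of $x$ and $y$, on the side toward which $\gamma$ leaves $x$. The same holds at $K_j$.

It is therefore enough to know, on each of the two polygons, the *next* anchor spoke after that of $x$ in this direction. These are found in $O(\log n)$ time, after which the test takes constant time. If the window is clear, the same two spokes are next after $y$, and no new search is needed to continue.

## 5 Tracing the Core

We have two ways to advance along a link.

The first is exact. Cut the links at the vertices of $M$ and wherever they pass between faces (open sectors, sides, or corners) of the sample decomposition. Call the resulting arcs *steps*. Assign each step, by a fixed rule, to a sample sector that contains it, and call the step heavy or light accordingly.

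Within $\Delta\cap P$, the axis $M$ agrees with the medial axis of the sites in $L(\Delta)$. Hence $\Delta$ receives $O(n_\Delta)$ steps. From any point of one of them, we find its end in $O(n_\Delta)$ time. The end is the first point at which the arc changes face, a foot changes site, another site of $L(\Delta)$ supplies a foot, or a spoke points straight up from the top vertex of a hole.

The second way ignores all polygons except $K_i$ and $K_j$. Cut $\beta_{ij}$ wherever it passes between faces of $V_i$, of $V_j$, or of the sample decomposition. Call the resulting arcs *moves*, and assign them to sample sectors by the same rule. Each move is part of the bisector of two known sites, so it takes constant time as long as we do not run into $X_2$. Moves may carry us past a junction and off the core.

Along a link, every end of a step is a node or the end of a move. The other ends of moves lie on the spokes of $V_i$ and $V_j$. By (F1), each spoke of $V_i$ contains at most one point of $\Gamma$ that has a foot on $K_i$. The links therefore contain $O(n+\sum n_\Delta)$ moves in total.

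To trace a link from a node, we first locate the node in $V_i$ and $V_j$, by binary search among the sectors of the sites that hold its feet. We then alternate between two phases.

1. *Slow phase.* Take $B$ steps, stopping for good if a node is reached. After each step, replay its moves to update our position in $V_i$ and $V_j$. At the end, find the next anchor spokes.
2. *Fast phase.* From the current point $x$, make a *batch* of $B$ moves, ending at a point $y$. Reject the batch at the first of the following conditions that applies:
   - (a) it runs into $X_2$ or returns to $x$;
   - (b) one of its moves is assigned to a heavy sector;
   - (c) $y$ is not clean;
   - (d) its window is not clear.

   If the batch is accepted, start another from $y$. Otherwise, go back to $x$ and start a slow phase.

By Lemma 4, accepted batches lie on the link, so the procedure is correct. Each batch takes $O(B)$ time, including its tests.

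We begin at the anchors and trace every untraced link at every node discovered. Nodes are kept in a balanced search tree, with their sample sectors and with marks on the links already traced. By Lemma 1, this traces each link exactly once.

**Lemma 5.** *If there are $s$ heavy steps, then $O(h)+s$ batches are rejected.*

**Proof.** The slow phase after a rejection either finishes the link or goes at least as far as the rejected batch. So at most one rejected batch per link contains the link's final node. The other rejected batches lie in the interiors of links and have disjoint interiors. Neither (a) nor (c) applies to them.

One of these that is rejected by (b) overlaps a heavy step, which the next slow phase completes. There are at most $s$ such batches.

To count those rejected by (d), form a plane multigraph $H$. Its $h+1$ vertices are the polygons, each contracted together with its side that faces away from $P$. Its edges are the anchor chords and the chords at the ends of these batches. It is connected and has no loops. By Euler's formula, its face lengths $\ell_F\ge2$ satisfy $\sum_F(\ell_F-2)=2h-2$. Hence the faces of length at least three have total length less than $6h$.

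The interior of one of these batches meets no edge of $H$. It therefore lies in one face, which is bordered by both of its end chords. If that face had length two, it would be the whole window, and the window would be clear. So the face has length at least three. Charge the batch to the side of its first chord that borders this face. No side is charged twice. ∎

Each slow phase spends $O(B^2+\log n)=O(\log n)$ time on light steps and searches. Heavy steps cost $O(\sum_{\text{heavy}}n_\Delta^2)$ in total, and this also bounds $s$. Accepted batches and replays cost a constant per move of the core. By Lemmas 3 and 5, the expected time to trace $\Gamma$ is
$$O(n+hb)+O\big((h+n/\log n)\log n\big)=O(n+h\log n).$$

It remains to attach the rest of $M$. A point of $M\setminus\Gamma$ has all its feet on one polygon $K_i$, so it lies on the medial axis in $V_i$. As we move along that axis we stay in $M$ until we reach a point of $\Gamma$ with two feet on $K_i$. Call such a point a *cut point*. Tracing has found every cut point, together with the edge of $V_i$ that contains it. We sort the cut points along each edge, split the edges there, and search from each cut point along its one non-core branch. Since $M$ is connected, these searches find all of it in $O(n)$ time.

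To bound the sorting, consider an edge with $c$ cut points. Its pieces are alternately in and out of $M$, so at least $(c-2)/2$ of them are in $M$ and have both ends on $\Gamma$. There are at most $2h$ such pieces overall, because $\Gamma$ has at most $h$ components and $M$ has $h$ independent cycles. Thus the edges with $c>2$ hold $O(h)$ cut points, and sorting takes $O(n+h\log h)$ time.

Finally, $h\log n=h\log h+h\log(n/h)=O(n+h\log h)$. This establishes our first result.

**Theorem 6.** *The medial axis of a polygon with $n$ vertices and $h$ holes can be constructed in $O(n+h\log h)$ expected time.*

## 6 Constrained Delaunay Triangulation

Two points *see* each other if the segment between them lies in $P$. We use the following known facts, which also hold when extra vertices are placed on the edges of $P$.

- If no four vertices are cocircular, the CDT is unique. A diagonal belongs to it exactly when some circle through its ends encloses no vertex that sees both ends [8, 21].
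- The CDT of a simple polygon can be found in linear time [10]. As usual, we apply this also to polygons whose boundary touches itself without crossing, by pulling the boundary apart symbolically.

The condition defining a CDT is local. So if known CDT edges cut $P$ into polygons without holes, we can finish in $O(n)$ time.

Let $T$ be the minimum spanning tree on the $h+1$ polygons whose available edges are the diagonals of $P$, weighted by length. Each edge $vx$ of $T$ has the following property.

$(*)$ *No path from $v$ to $x$ in $P$ consists of segments that join vertices of $P$ and are all shorter than $vx$.*

In particular, no other vertex in the disk with diameter $vx$ sees both $v$ and $x$. So $T$ is part of the CDT (compare [17]), and it suffices to find $T$. The difficulty is that $M$ measures distance to edges as well as vertices, so the ends of an edge of $T$ need not be Voronoi neighbors.

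We begin with a different tree, the minimum spanning tree of the polygons under their distances as point sets. Each of its edges is realized by a shortest segment, which we call a *bridge*. The closed disk with a bridge as diameter meets $\partial P$ only at the ends of the bridge, since any other point in it is closer to both ends. Thus a bridge joins the two feet of a point of $\Gamma$. We take the closest pair of feet along each edge of $\Gamma$ and compute a minimum spanning tree of these $O(n)$ candidates. This finds the bridges in $O(n+h\log h)$ time [16].

At least one end of each bridge is a vertex. If the other is interior to an edge, the bridge is perpendicular to that edge, and we call this end a *Steiner point*. A Steiner point *obstructs* $vx\in T$ if it lies in the closed disk with diameter $vx$ and sees both $v$ and $x$.

**Lemma 7.** *There is an absolute constant $c$ such that, for each $vx\in T$, the Steiner points that obstruct $vx$ lie on at most $c$ edges of $P$.*

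**Proof.** Scale so that $|vx|=1$. Let $D$ be the closed disk with diameter $vx$, and let
$$\Lambda=\{z:|zv|<1,\ |zx|<1\}\supset D\setminus\{v,x\}.$$
Set aside the four edges incident to $v$ or $x$. Let $q$ be an obstructing point on another edge $e$.

First, $q$ sees no vertex $z\in\Lambda$ of $P$ with $|qz|<1$. If it did, the triangle $vqz$ would have diameter less than 1, and its sides $vq$ and $qz$ would lie in $P$. A shortest path from $v$ to $z$ in the intersection of this triangle with $P$ bends only at vertices of $P$. The same holds from $z$ to $x$, and the two paths contradict $(*)$.

The edge $e$ does not meet $vx$, so $e\cap\Lambda$ lies on one side of $vx$. Any two points of $\Lambda$ on that side are less than 1 apart, since they are interior to a Reuleaux triangle of width 1. By the previous paragraph, $e$ has no endpoint in $\Lambda$.

Thus $e$ cuts off from $\Lambda$ an open *cap*, on the side away from $v$ and $x$. The caps of two such edges are disjoint. Indeed, the edges do not cross, and the obstructing point on each sees $v$, so neither edge enters the other's cap.

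Let $qw$ be the bridge at $q$, with length $d$ and unit direction $u$. Suppose $d\le1/4$. Then $w\notin\Lambda$, and by symmetry we may assume $|wx|\ge1$. Since $q\in D$,
$$1\le|wx|^2=|qx|^2-2d\,u\cdot(x-q)+d^2\le1-|qv|^2-2d\,u\cdot(x-q)+d^2 .$$
Here $u$ is the inward normal of $e$ and $x$ sees $q$, so $u\cdot(x-q)\ge0$. It follows that $|qv|\le d$ and $u\cdot(x-q)\le d/2$. Both $v$ and $x$, and hence the center of $D$, are therefore within $1/4$ of the line through $e$. The cap of $e$ then contains at least a third of the circle bounding $D$. So at most three edges have an obstructing point with $d\le1/4$.

Now consider obstructing points with $d>1/4$. Cover $D$ by $O(1)$ squares of diameter less than $1/8$, and cover the directions by $O(1)$ cones of angle less than $1/2$. Suppose two bridges $qw$ and $q'w'$, of lengths $1/4<d\le d'$, start in the same square and point into the same cone. Then
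$$|qq'|<d/2<d',\qquad |ww'|<d/2+(d'-d)+d/2=d'.$$
Deleting $q'w'$ from the tree of bridges separates $q'$ from $w'$ and leaves $q$ and $w$ together. So one of $qq'$ and $ww'$ reconnects the tree more cheaply, a contradiction. Hence there are only $O(1)$ such points. ∎

Add all Steiner points to $P$ as vertices. If this creates four cocircular vertices, slide the Steiner points infinitesimally along their edges, which creates no new obstruction. The bridges are now CDT edges, and cutting along them removes all holes. We can therefore compute this augmented CDT in $O(n)$ time.

We next remove Steiner points, treating all those on one edge of $P$ as a *group*. Two groups are *adjacent* if an edge of the current triangulation joins them.

**Lemma 8.** *Any set of pairwise nonadjacent groups can be removed, and the CDT restored, in $O(n)$ time. Every new edge joins two former neighbors of a single removed group.*

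**Proof.** Removing Steiner points does not change visibility. By the circle criterion, every edge not incident to a removed point remains in the CDT.

The triangles incident to a group form a sequence of fans along its edge, with consecutive fans sharing one triangle. Erasing the diagonals at the group merges these triangles into a polygon without holes, whose vertices are the neighbors of the group. Nonadjacent groups share no triangle, so the polygons have total size $O(n)$. We apply [10] to each. ∎

By Lemma 7, each edge of $T$ appears once at most $c$ particular groups are gone. We do not know which groups these are, but a constant number of trials covers every possibility.

The initial adjacency graph of the groups is planar, being a minor of the triangulation. Nešetřil and Ossona de Mendez [24] show that, for fixed $c$, a planar graph can be colored in linear time with $O(1)$ colors so that every connected subgraph with at most $c$ colors has a color that occurs exactly once. We compute such a coloring. For each set of at most $c$ colors we make one trial, on a fresh copy of the augmented CDT.

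In a trial, select the groups with the given colors and arrange them in a rooted forest. In each component, take a uniquely colored group as the root, delete it, and recurse to obtain its subtrees. The forest has at most $c$ levels, and of any two adjacent selected groups, one is an ancestor of the other.

Remove the groups one level at a time, deepest first. The ancestor property makes the groups on the deepest level pairwise nonadjacent, so Lemma 8 applies. The property is also preserved: two selected groups that become adjacent were both neighbors, and hence both ancestors, of one removed group. The trial therefore takes $O(n)$ time. At its end we record all diagonals that join original vertices.

For each $vx\in T$, some trial removes all Steiner points that obstruct $vx$. By $(*)$ and the circle criterion, that trial records $vx$. So $T$ is the minimum spanning tree of the $O(n)$ recorded diagonals, and we find it in $O(n+h\log h)$ time [16]. Cutting $P$ along $T$ and applying [10] once more gives our second result.

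**Theorem 9.** *Given the medial axis of a polygon with $n$ vertices and $h$ holes, its constrained Delaunay triangulation can be constructed deterministically in $O(n+h\log h)$ time. Hence it can be constructed from the polygon alone in $O(n+h\log h)$ expected time.*

## 7 Applications

Several problems take only linear time once these structures are available. A scan of the edges of $M$ finds the largest disk contained in $P$, and a scan of $\Gamma$ finds the nearest other boundary polygon for each hole. The retraction method of Ó'Dúnlaing and Yap [25] plans the motion of a disk between two placements by a search in the Voronoi diagram. The CDT maximizes the smallest angle over all triangulations of $P$ [21]. Theorems 6 and 9 therefore give:

**Corollary 10.** *In a polygon with $n$ vertices and $h$ holes, each of the following can be found in $O(n+h\log h)$ expected time: a largest inscribed disk, the nearest neighbor of every hole, a collision-free motion of a disk between two placements (if one exists), and a triangulation that maximizes the minimum angle.*

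## 8 Conclusions and Future Work

The medial axis and the constrained Delaunay triangulation of a polygon with holes can be computed, in expectation, within the same optimal bound as an arbitrary triangulation. Two questions remain.

- Can the bound be achieved deterministically? We use randomness only in Lemma 3.
- Is there an optimal CDT algorithm with a moderate constant factor? The number of trials in Section 6 is constant but very large.
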